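\documentclass[DIV=12]{scrartcl}
\usepackage{lmodern,amssymb,amsmath,amsthm,booktabs,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theoremIntro}{Theorem}
\renewcommand{\thetheoremIntro}{\Alph{theoremIntro}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{remarkIntro}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Ass}{\mathcal{A}\mathrm{ss}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\bm}{\mathbf{m}}
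\newcommand{\om}{\omega}

\title{Non-formality of the planar little $3$-cubes operad in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The little cubes operads fail to be formal in positive characteristic, for a reason that involves the symmetric groups.
We prove that the little $3$-cubes operad remains non-formal after these groups are forgotten, over every field of odd characteristic.
This answers the three-dimensional case of a question of Boavida de Brito and Horel at all odd primes.
The obstruction is a failure of centrality in the Hochschild complex, which we detect with a spectator of arity four.
\end{abstract}

\tableofcontents

\addsec{Introduction}

The little cubes operad $\cC_n$ governs $n$-fold loop spaces.
Forgetting the actions of the symmetric groups turns it into a \emph{planar} (or non-symmetric) operad.
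This is the structure used in knot theory.
Sinha~\cite{Sin06} built from it a spectral sequence for the homology of long knots in $\R^n$ modulo immersions, which for $n=3$ is related to finite type invariants.

The operad $\cC_n$ is formal in characteristic zero~\cite{Kon99,Tam03,LV14}.
For $n\ge2$ it is not formal in characteristic $p$, because the chains on $\cC_n(p)$ are not formal as a complex of $\Sigma_p$-modules~\cite[Remark~6.9]{CH22}.
This argument says nothing about the planar operad.

Salvatore~\cite{Sal19} proved that $\cC_2$ is not formal as a planar operad in characteristic two.
Boavida de Brito and Horel~\cite[Introduction]{BH21} asked whether this is peculiar to the prime two, or whether planar formality always fails in positive characteristic.
Since then, Moriya~\cite{Mor24} has shown that the \emph{morphism} $\cC_1\to\cC_2$ is not planar formal in characteristic three.
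Marino and Salvatore~\cite{MS25} have found, with a computer, a nonzero differential in Sinha's spectral sequence for $n=3$ in characteristic two.
None of these works decides the planar formality of some $\cC_n$, $n\ge2$, at an odd prime.
We do so in dimension three, for all odd primes at once.

\begin{theoremIntro}\label{thmA}
The little $3$-cubes operad $\cC_3$ is not formal as a planar operad over any field of odd characteristic.
\end{theoremIntro}

\begin{remarkIntro}
The theorem holds with or without the operation of arity zero.
It implies that inverting finitely many primes never makes $\cC_3$ planar formal (Corollary~\ref{cor:rings}).
\end{remarkIntro}

\begin{remarkIntro}
We do not settle the question in dimensions $n\ge4$.
Remark~\ref{rmk:higher} identifies the step that requires $n=3$.
\end{remarkIntro}

We deduce Theorem~\ref{thmA} from a statement about Sinha's spectral sequence for $n=3$.
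Its second page $\cG$ and its target $\cH$, the homology of the total complex, are Gerstenhaber algebras.
A \emph{splitting} is a filtered isomorphism of Gerstenhaber algebras from $\cH$ to the completion of $\cG$ that respects leading terms (Definition~\ref{def:splitting}).
In characteristic zero, formality provides one (see~\cite{Mor15,ST13} and Proposition~\ref{prop:split}).

\begin{theoremIntro}\label{thmB}
Over a field of odd characteristic, $\cH$ has no splitting.
\end{theoremIntro}

At every odd prime, the spectral sequence therefore has a nonzero differential or a hidden extension of its Gerstenhaber structure.

\paragraph{Proof strategy}

Our argument loosely resembles the one that Idrissi and Vieira~\cite{IV23}, following Livernet~\cite{Liv15}, used for Voronov's Swiss-Cheese operad.
Their obstruction comes from a relation in homology, the centrality of a closed input, which cannot be lifted coherently to chains.
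The operations that detect this in the usual Swiss-Cheese operad are missing from Voronov's, so they test the relation on additional inputs that act as spectators.
In our case the symmetric groups are missing, and we use a centrality relation and a spectator in the Hochschild complex.

Let $\beta\in\cG$ be the class of the Poisson bracket.
The class $\rho=[\beta,\beta]$ is central in $\cG$, and it plays the part of the closed input.
The spectator is a class $v$ of arity four, which comes from the diagram with two crossing chords.
A splitting would provide a lift $b\in\cH$ of $\beta$ such that $[b,b]$ is central.

On the other hand, $\cH$ is graded modulo $p$ by the framing number of a long knot.
Let $g=1+\beta+\cdots$ be a unit of framing number one, and write $b=\phi(g)+\cdots$ for a polynomial $\phi$ of degree less than $p$.
We show that $[b,b]$ can commute with a lift of $v$ only if $z\phi'(z)=1$ in $\K[z]/(z^p-1)$.
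In other words, $b$ has to be a logarithm of $g$, and there is no such logarithm in characteristic $p$.

\section{Background, conventions, and notation}

Throughout, $\K$ is a field of odd characteristic $p$.
Chain complexes are unbounded, and all operads are planar.
We write $C_*$ for normalized singular chains with coefficients in $\K$.
The shuffle map makes the chains on a topological operad into a dg operad.

\subsection{Hochschild complexes}

Let $P$ be a dg operad.
We set $\CH(P)=\prod_{k\ge1}P(k)$, where an element of $P(k)_q$ has degree $q-k$, and we write $F^k$ for the part of arity at least $k$.
This complex carries the brace operations and the Gerstenhaber bracket~\cite{GJ94,GV95}.
We need explicit signs only when $x\in P(k)$ and $y\in P(l)$ have even internal degrees, in which case
\begin{equation}\label{eq:bracket}
x\{y\}=\sum_{a=1}^k(-1)^{(a-1)(l-1)}x\circ_a y,
\qquad
[x,y]=x\{y\}-(-1)^{(k-1)(l-1)}y\{x\}.
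\end{equation}

An \emph{$A_\infty$-multiplication} is an element $\bm=m_2+m_3+\cdots$, with $m_k\in P(k)_{k-2}$, such that $d\bm+\bm\{\bm\}=0$.
It gives $\CH(P)$ the differential $d+[\bm,-]$ and the product $\pm\bm\{x,y\}$.
The homology is then a Gerstenhaber algebra, naturally with respect to morphisms that preserve $\bm$~\cite{GJ94,GV95}.
The product has degree $0$ and the bracket has degree $1$.
The bracket is symmetric on elements of degree $0$, and $[y,-]$ is an odd derivation when $y$ has degree $0$.

\begin{definition}
A dg operad $P$ is \emph{multiplicative} if $P(0)=P(1)=\K$ and $P$ is equipped with an associative cycle $m\in P(2)_0$ whose unit is $1\in P(0)$.
We write $m^{(k)}\in P(k)$ for the $k$-fold product.
\end{definition}

Such an operad is a cosimplicial complex.
The inner cofaces are $x\mapsto x\circ_a m$, the outer ones are $x\mapsto m\circ_1x$ and $x\mapsto m\circ_2x$, and the codegeneracies are $x\mapsto x\circ_a1$.
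For any cosimplicial complex $P$, let $\bar P(k)$ be the intersection of the kernels of the codegeneracies, and put
\[
T(P)=\prod_{k\ge0}\bar P(k),\qquad \cH(P)=H_*T(P).
\]

When $P$ is multiplicative, $T(P)$ is closed under the product and the bracket.
By the normalization theorem, the inclusion $T(P)\to\K\oplus\CH(P)$ is a quasi-isomorphism, and it has a retraction that preserves the filtration $F$.
Thus $\cH(P)$ is a unital Gerstenhaber algebra.
We write $F^k\cH(P)$ for the classes of cycles in $F^k$.
The component of arity $k$ of such a cycle defines a class in $\cH(H_*P)$, called its \emph{leading term} in arity $k$.

\subsection{The little cubes and Kontsevich operads}

Let $\cB(k)=(S^2)^{\binom k2}$, with coordinates $u_{ij}$ for $i<j$.
In a composite $x\circ_ay$, the inputs of $y$ form a block of consecutive indices.
The coordinate $u_{ij}$ is read from $y$ if both indices lie in the block.
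Otherwise it is read from $x$, after collapsing the block.
This makes $\cB$ an operad.

The \emph{Kontsevich operad} $\cK\subset\cB$ is the closure of the set of points $u_{ij}=(z_j-z_i)/|z_j-z_i|$, for distinct $z_1,\dots,z_k\in\R^3$.
It is a suboperad, and in positive arities it is weakly equivalent to $\cC_3$~\cite{Sin06,Sal01}.
Fix $e\in S^2$.
The point $m=e$ of $\cK(2)=\cB(2)$ makes $C_*\cK$ and $C_*\cB$ multiplicative.
A reflection $\sigma$ of $\R^3$ that fixes $e$ acts on both.

By Cohen's theorem~\cite{Coh76}, $H=H_*\cK$ is the Poisson operad, with product $m$ and bracket $\beta\in H(2)_2$.
The space $H(k)$ is spanned by products of Lie words in $x_1,\dots,x_k$, and a product with $w$ brackets has degree $2w$.
We call $w$ its \emph{weight}.
The reflection acts in weight $w$ by $(-1)^w$.
The cohomology of $\cK(k)$ is generated by the classes $\om_{ij}$ of degree $2$ pulled back along the $u_{ij}$, subject to
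\begin{equation}\label{eq:arnold}
\om_{ij}^2=0,\qquad \om_{ij}\om_{jl}=\om_{il}(\om_{ij}+\om_{jl})\quad(i<j<l).
\end{equation}
We normalize them by $\om_{12}(\beta)=1$.

The space $\bar H(k)$ is spanned by the products of Lie words that all have length at least two.
Its part of weight $w\ge1$ therefore vanishes unless
\begin{equation}\label{eq:range}
w+1\le k\le 2w .
\end{equation}
Let $\cG^w$ be the part of weight $w$ of $\cH(H)$.
We put
\[
\cG=\bigoplus_w\cG^w,\qquad \widehat\cG=\prod_w\cG^w=\cH(H),\qquad \cH=\cH(C_*\cK).
\]
Both operations add weights.
By~\eqref{eq:range}, $\cG$ vanishes in negative degrees, $\cG^0=\K$, and $\cG^1=\K\beta$ with $\beta$ of degree $0$.

\subsection{Tensor products and cap products}\label{sec:tensor}

Let $P$ and $Q$ be multiplicative.
Their aritywise tensor product receives morphisms $i_1x=x\otimes m^{(k)}$ and $i_2y=m^{(l)}\otimes y$.
By the Eilenberg--Zilber theorem, the cosimplicial shuffle map
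\[
\nabla\colon T(P\otimes Q)\longrightarrow\prod_{a,b}\bar P(a)\otimes\bar Q(b)
\]
is a homotopy equivalence.
It is coassociative and symmetric.
Its $(a,b)$-component applies a signed sum of tensor products of iterated codegeneracies to the component of arity $a+b$.
Its homotopy inverse is the Alexander--Whitney map $x\otimes y\mapsto i_1x\cdot i_2y$.
The next lemma is the operadic form of a result of Le and Zhou~\cite{LZ14}.

\begin{lemma}\label{lem:kunneth}
We have $[i_1x,i_2y]=0$ for $x\in\cH(P)$ and $y\in\cH(Q)$.
If $T(Q)$ is finite-dimensional, $\nabla$ induces an isomorphism of Gerstenhaber algebras $\cH(P\otimes Q)\cong\cH(P)\otimes\cH(Q)$, where brackets between the two factors are zero.
The same holds weight by weight for $P=Q=H$.
\end{lemma}

\begin{proof}
The unit has zero bracket with everything, so let $x\in\bar P(k)$ and $y\in\bar Q(l)$ with $k,l\ge1$.
Up to sign, each term of $[i_1x,i_2y]$ is the tensor product of an iterated coface of $x$ and an iterated coface of $y$, in arity $k+l-1$.
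A cosimplicial operator that lowers the arity factors through a codegeneracy, so it kills normalized elements.
The $(a,b)$-component of $\nabla[i_1x,i_2y]$ can thus be nonzero only if $a\ge k$ and $b\ge l$.
Since $a+b=k+l-1$, we get $\nabla[i_1x,i_2y]=0$, and the first claim follows by bilinearity.
Hence $x\otimes y\mapsto i_1x\cdot i_2y$ preserves both operations.
In the stated cases it is bijective, by the K\"unneth formula.
\end{proof}

For a cosimplicial space $Z$, write $T(Z)=T(C_*Z)$, and let $T^\vee(Z)$ be the complex of linear forms on $T(Z)$ that vanish on some $F^k$.
The Alexander--Whitney diagonal of $C_*Z$ followed by $\nabla$ is coassociative.
It makes $T^\vee(Z)$ a dg algebra and $T(Z)$ a dg module over it, naturally in $Z$.
We denote the action by $\lambda\cap x$.
The unit of $T^\vee(Z)$ is the augmentation $\varepsilon$ of the component of arity zero, and $\varepsilon(\lambda\cap x)=\lambda(x)$.

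\subsection{Formality and non-formality}

\begin{definition}
A topological operad is \emph{planar formal} over $\K$ if its chains and its homology, restricted to positive arities, are joined by a zigzag of quasi-isomorphisms of planar dg operads.
\end{definition}

Formality including arity zero implies formality in this sense.
Planar formality is invariant under weak equivalence, so we may replace $\cC_3$ by $\cK$.

\begin{definition}\label{def:splitting}
A \emph{splitting} is an isomorphism of Gerstenhaber algebras $s\colon\cH\to\widehat\cG$ with the following two properties, for every $k$.
\begin{itemize}[nosep]
\item It maps $F^k\cH$ onto $F^k\widehat\cG$.
\item For every cycle $x\in F^k$, the component of arity $k$ of $s[x]$ is the leading term of $x$.
\end{itemize}
\end{definition}

\section{Centrality in homology}

\subsection{Definition of the basic classes}

The diagonal $H\to H\otimes H$ is a morphism of multiplicative operads.
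By Lemma~\ref{lem:kunneth}, it induces a morphism of Gerstenhaber algebras
\[
\Delta\colon\cG\to\cG\otimes\cG,
\]
which is counital and cocommutative and preserves the total weight.
This is the coproduct studied by Turchin~\cite{Tur07}.
It follows that the bracket of two primitive classes is primitive.

\begin{definition}
Let $\partial\colon\cG^w\to\cG^{w-1}$ be defined by $\Delta y\equiv y\otimes1+\partial y\otimes\beta$, modulo terms whose second factor has weight at least two.
\end{definition}

The map $\partial$ has degree zero, it is a derivation of both operations, and $\partial\beta=1$.

\begin{lemma}\label{lem:primitive}
A class of weight $2$ or $3$ in $\ker\partial$ is primitive.
\end{lemma}

\begin{proof}
The terms of its coproduct whose second factor has weight one vanish.
By cocommutativity, so do those whose first factor has weight one.
In total weight at most $3$, only the two primitive terms remain.
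\end{proof}

The element $c=\beta(x_1,x_3)\,\beta(x_2,x_4)$ of $\bar H(4)$ is a cycle by~\eqref{eq:range}.
Its class has weight $2$ and degree $0$, so $\partial c=a\beta$ for some $a\in\K$.

\begin{definition}
We set
\[
\rho=[\beta,\beta]\in\cG^2,\qquad v=c-\tfrac a2\beta^2\in\cG^2,\qquad \tau=[\beta,v]\in\cG^3 .
\]
\end{definition}

We have $\partial v=0$.
The classes $\beta$, $v$, $\rho$ and $\tau$ are therefore primitive.
The first two have degree $0$ and the last two have degree $1$.

\subsection{The relation and its spectator}

The next proof uses the presentation of the associative operad as a deformation of the Poisson operad, due to Livernet and Loday (see~\cite{MR06}).

\begin{proposition}\label{prop:central}
We have $[\rho,y]=0$ for all $y\in\widehat\cG$.
\end{proposition}

\begin{proof}
Let $\Ass(k)$ be the space of multilinear noncommutative polynomials in $x_1,\dots,x_k$.
Let $L^w\subset\Ass$ be spanned by the products of Lie words with at least $w$ brackets in total.
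By the Poincar\'e--Birkhoff--Witt theorem, the associated graded operad is $H$, with $L^w/L^{w+1}$ corresponding to weight $w$.
Since $H$ lies in even degrees, this identification respects~\eqref{eq:bracket}.
Reversal of words is an automorphism of $\Ass$, and it acts on $L^w/L^{w+1}$ by $(-1)^w$.

Put $\tilde m=\frac12(x_1x_2+x_2x_1)$ and $\tilde\beta=x_1x_2-x_2x_1$.
The operation $\mu=\tilde m+\frac12\tilde\beta$ is associative.
The part of the equation $[\mu,\mu]=0$ that is invariant under reversal reads
\[
[\tilde m,\tilde m]=-\tfrac14[\tilde\beta,\tilde\beta].
\]

Let $y\in H(k)$ be a Hochschild cycle of weight $w$.
Choose a lift $\tilde y\in L^w$ on which reversal acts by $(-1)^w$.
The element $z=[\tilde m,\tilde y]$ lies in $L^{w+1}$ because $y$ is a cycle.
Reversal acts on $z$ by $(-1)^w$, so in fact $z\in L^{w+2}$.
The Jacobi identity gives $[[\tilde m,\tilde m],\tilde y]=2[\tilde m,z]$.
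Modulo $L^{w+3}$, this says that $-\frac14[\rho,y]=2[m,\bar z]$, where $\bar z$ is the class of $z$.
Hence $[\rho,y]$ is a boundary.
\end{proof}

The nonvanishing of $\tau$ is closely related to the Teiblum--Turchin cocycle~\cite{Vas01}; see also~\cite{Sak08}.
We need it at every odd prime, so we give the computation.

\begin{lemma}\label{lem:nonzero}
The classes $\rho$ and $\tau$ are nonzero.
\end{lemma}

\begin{proof}
By~\eqref{eq:bracket} and the Jacobi identity,
\[
\rho=2(\beta\circ_1\beta-\beta\circ_2\beta)=2\beta(\beta(x_1,x_3),x_2)\neq0 .
\]
It is not a boundary, since $H(2)$ has no part of weight $2$.

For $\tau$, consider the following classes on $\cK(5)$:
\[
G_1=\om_{13}\om_{15}\om_{24},\qquad G_2=\om_{13}\om_{14}\om_{25}.
\]
Every index occurs in both monomials, so the duals of the outer cofaces kill them.
The dual of the $i$-th inner coface identifies the indices $i$ and $i+1$.
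Let $\delta$ be the sum of these duals with signs $(-1)^i$.
Using~\eqref{eq:arnold} for $(1,2,3)$ and for $(1,2,4)$, we find
\begin{align*}
\delta G_1&=\om_{14}(-\om_{12}\om_{13}+\om_{12}\om_{23}-\om_{13}\om_{23})+\om_{13}\om_{14}\om_{24}=\om_{13}\om_{14}\om_{24},\\
\delta G_2&=\om_{13}(-\om_{12}\om_{14}+\om_{12}\om_{24})+\om_{13}\om_{14}\om_{24}=2\,\om_{13}\om_{14}\om_{24}.
\end{align*}
Thus $\Gamma=2G_1-G_2$ vanishes on Hochschild boundaries.

To evaluate a monomial on $x\circ_ay$, we evaluate the factors with both indices in the block on $y$, and the other factors on $x$.
We apply this to
\[
[\beta,c]=\beta\circ_1c-\beta\circ_2c+\sum_{a=1}^4(-1)^{a-1}c\circ_a\beta .
\]
\begin{itemize}[nosep]
\item Both monomials vanish on $c\circ_a\beta$, because neither has a factor $\om_{a,a+1}$.
\item Both vanish on $\beta\circ_2c$, because each has only one factor in the block $\{2,3,4,5\}$.
\item On $\beta\circ_1c$, the value of $G_1$ is $(\om_{13}\om_{24})(c)=1$ and that of $G_2$ is $(\om_{13}\om_{14})(c)=0$.
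\end{itemize}
Therefore $\Gamma([\beta,c])=2$.
The class $[\beta,\beta^2]=2\beta\rho$ is represented by $\pm2m(\beta,\rho)$.
Both monomials vanish on it, because their factor $\om_{13}$ is evaluated on $m$.
So $\Gamma(\tau)=2\ne0$.
\end{proof}

\begin{corollary}\label{cor:spectator}
Let $r\in\cG^3\cap\ker\partial$ and $\lambda\in\K$.
If $[v,r]+\lambda\,\tau\rho=0$, then $\lambda=0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:primitive}, $[v,r]$ is primitive.
The component of $\Delta(\tau\rho)$ in $\cG^3\otimes\cG^2$ is $\tau\otimes\rho$, which is nonzero by Lemma~\ref{lem:nonzero}.
\end{proof}

\section{The framing number}

The space of long knots in $\R^3$ modulo immersions has a factor $\Omega^2S^2$, whose components record a framing number (see~\cite{Sin06,Sal06,Tur07}).
We now construct the corresponding grading of $\cH$ directly on chains.

\subsection{Definition of the operator}

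Choose a normalized cocycle $\om\in C^2(S^2)$ with $\om(\beta)=1$.
Replacing it by $\frac12(\om-\sigma^*\om)$, we may assume that $\sigma^*\om=-\om$.

Let $E$ be the quotient of $H_*\cB$ by its part of degree greater than $2$.
It is also the quotient of $H$ by its part of weight greater than $1$.
The space $E(k)$ has a basis consisting of $m^{(k)}$ and the classes $\beta_{ij}$ dual to the $\om_{ij}$.
The complex $T(E)$ has basis $1,\beta$, so $\cH(E)=\K[\beta]/(\beta^2)$ with zero bracket.
Define a chain map
\[
\pi\colon C_*\cB\to E,\qquad \pi(x)=\varepsilon(x)\,m^{(k)}+\sum_{i<j}\om(u_{ij*}x)\,\beta_{ij},
\]
where $\varepsilon$ is the augmentation.

Each coordinate of a composite $x\circ_ay$ factors through the projection to one of its two arguments.
On normalized chains, the projections send $x\times y$ to $\varepsilon(y)x$ and $\varepsilon(x)y$.
It follows that $\pi$ is a morphism of multiplicative operads.

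Let $\mathcal O$ be $\cK$ or $\cB$.
The shuffle map is a morphism of coalgebras for the Alexander--Whitney diagonal~\cite[\S17]{EM66}, so this diagonal is a morphism of operads.
We obtain a morphism of multiplicative operads
\begin{equation}\label{eq:coaction}
C_*\mathcal O\longrightarrow C_*\mathcal O\otimes C_*\mathcal O\xrightarrow{1\otimes\pi}C_*\mathcal O\otimes E .
\end{equation}

\begin{definition}
By Lemma~\ref{lem:kunneth}, the morphism~\eqref{eq:coaction} induces a morphism of Gerstenhaber algebras $\cH(C_*\mathcal O)\to\cH(C_*\mathcal O)\otimes\K[\beta]/(\beta^2)$.
We write it as $x\mapsto x\otimes1+Nx\otimes\beta$, and we call $N$ the \emph{framing operator}.
\end{definition}

In the notation of Section~\ref{sec:tensor}, $N$ is the cap product with the cocycle $\nu\in T^\vee(\mathcal O)$ of degree zero that evaluates $\om$ on the component of arity two.

\begin{lemma}\label{lem:N}
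The operator $N$ is a derivation of the product and of the bracket, and $\sigma N=-N\sigma$.
For $\mathcal O=\cK$, let $x\in F^k$ be a cycle with leading term $y$.
Then $\nu\cap x$ lies in $F^{k-2}$ and has leading term $\partial y$.
\end{lemma}

\begin{proof}
The derivation property says that $x\mapsto x\otimes1+Nx\otimes\beta$ preserves both operations.
The relation with $\sigma$ follows from $\sigma^*\nu=-\nu$.
The cap product with $\nu$ lowers the arity by exactly two.
In the homology of each arity, \eqref{eq:coaction} induces the diagonal of $H$ followed by the projection $H\otimes H\to H\otimes E$, and this composite defines $\partial$.
\end{proof}

\subsection{Proof that \texorpdfstring{$N^p=N$}{Np=N}}

The identity in the title expresses that the framing number is an integer.
It is enough to check it on $\cB$, where we can write down a family of framing number one.

\begin{lemma}\label{lem:gamma}
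There is a cycle $\gamma\in T(\cB)$ of degree zero such that $\gamma-1$ lies in $F^2$ with leading term $\beta$, and $N[\gamma]=[\gamma]$.
\end{lemma}

\begin{proof}
Write $\Delta^k=\{0\le t_1\le\dots\le t_k\le1\}$.
Choose $f\colon\Delta^2\to S^2$ that sends the boundary to $e$ and has degree $\pm1$.
The formula $u_{ij}=f(t_i,t_j)$ defines a cosimplicial map $\Delta^\bullet\to\cB$.
Indeed, an inner coface repeats a coordinate, an outer coface inserts $0$ or $1$, and $f(t,t)=f(0,t)=f(t,1)=e$.

With suitable signs, the fundamental simplices form a cycle $\iota\in T(\Delta^\bullet)$ with $\varepsilon(\iota)=1$.
Let $\gamma$ be its image.
We have $\nu(\gamma)=\pm1$, and we may assume that $\nu(\gamma)=1$ after replacing $f$ by $\sigma f$ if necessary.
This gives the claim about the leading term.

The simplices are contractible, so $\varepsilon$ induces an isomorphism $H_0T(\Delta^\bullet)\cong\K$.
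If $\nu'$ is the pullback of $\nu$, then $\varepsilon(\nu'\cap\iota)=\nu(\gamma)=1$.
Hence $\nu'\cap\iota$ is homologous to $\iota$, and $N[\gamma]=[\gamma]$ by naturality.
\end{proof}

\begin{lemma}\label{lem:chords}
The part of $\cH(H_*\cB)$ of degree $0$ and arity $k$ is zero if $k$ is odd, and it is spanned by $\beta^w$ if $k=2w$.
\end{lemma}

\begin{proof}
The space $H_*\cB(k)$ has a basis of simple graphs on $\{1,\dots,k\}$, with edges of degree $2$.
Its normalized part is spanned by the graphs without isolated vertices.
In degree zero we must have $k=2w$, and the graphs are the perfect matchings.

Suppose that two matchings differ by exchanging consecutive vertices $a$ and $a+1$ that lie on different edges.
Identifying these vertices gives a graph with one bivalent vertex.
Its Hochschild differential is, up to sign, the sum of the two matchings.
Any two matchings are related by such exchanges, so all of them are homologous to $\pm\beta^w$.
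\end{proof}

\begin{proposition}\label{prop:frobenius}
We have $N^p=N$ on $\cH$.
\end{proposition}

\begin{proof}
The operator $N^p-N$ is the cap product with the pullback of $\lambda=\nu^p-\nu\in T^\vee(\cB)$.
We show that $\lambda$ is a coboundary.

Since $N$ is a derivation, Lemma~\ref{lem:gamma} gives $N[\gamma]^j=j[\gamma]^j$.
Therefore $\lambda(\gamma^j)=j^p-j=0$ for all $j\ge0$, and so $\lambda((\gamma-1)^w)=0$ for all $w\ge0$.

The complex $T^\vee(\cB)$ has an exhaustive increasing filtration, whose $k$-th step consists of the forms that vanish on $F^{k+1}$.
The second page of its spectral sequence is dual, in each arity, to $\cH(H_*\cB)$.
Suppose that $[\lambda]\ne0$, and choose a representative $\lambda'$ that lies in the $k$-th step with $k$ minimal.
Its class on the second page is nonzero, since otherwise we could lower $k$.
By Lemma~\ref{lem:chords}, $k=2w$ and this class does not vanish on $\beta^w$.
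But $(\gamma-1)^w$ is a cycle in $F^{2w}$ with leading term $\beta^w$.
Thus $\lambda((\gamma-1)^w)=\lambda'((\gamma-1)^w)\neq0$, a contradiction.
\end{proof}

\section{Non-formality in dimension 3}

\subsection{From formality to a splitting}

A zigzag of quasi-isomorphisms need not preserve the multiplications.
We correct this by obstruction theory; compare~\cite{Mor15,ST13}.

\begin{proposition}\label{prop:split}
If $\cK$ is planar formal over $\K$, then $\cH$ has a splitting.
\end{proposition}

\begin{proof}
Let $P=C_*\cK$.
Until the last step we work in positive arities.
Planar dg operads form a model category, whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections~\cite{Mur11}.
Formality therefore gives a span of quasi-isomorphisms
\[
P\xleftarrow{\ \varphi\ }Q\xrightarrow{\ \psi\ }H .
\]
Composing $\psi$ with an automorphism of $H$, we may assume that $\varphi$ and $\psi$ induce the same map in homology.
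Factoring $(\varphi,\psi)\colon Q\to P\times H$, we may also assume that it is surjective.
Let $J$ be its kernel.

In homology, $(\varphi,\psi)$ is the diagonal of $H$.
The connecting homomorphism thus gives isomorphisms
\[
H_{q-1}(J(k))\cong H(k)_q,
\]
which are compatible, up to sign, with composition by classes of $H_*Q=H$.
It also kills $(m,m)$, so there is a cycle $m_2\in Q(2)_0$ with $\varphi(m_2)=m$ and $\psi(m_2)=m$.

We extend $m_2$ to an $A_\infty$-multiplication with $m_k\in J(k)$ for all $k\ge3$.
Suppose that $\bm'=m_2+\dots+m_{k-1}$ has been chosen so that
\[
O=d\bm'+\bm'\{\bm'\}=o_k+o_{k+1}+\cdots
\]
has no component of arity less than $k$.
Then $O$ lies in $J$, since $m$ is associative in $P$ and in $H$.
The identity $dO+[\bm',O]=0$ gives $do_k=0$ and $[m_2,o_k]=-do_{k+1}$.
Hence $o_k\in J(k)_{k-3}$ defines a Hochschild cycle in $H(k)_{k-2}$, which has degree $-2$.

For $k=3$ this cycle is zero, because $H(3)_1=0$.
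For $k\ge4$ it is a Hochschild boundary, because $\cG$ vanishes in negative degrees.
In that case we add to $m_{k-1}$ a suitable cycle $z\in J(k-1)_{k-3}$.
This does not affect the components of $O$ of arity less than $k$, and it changes $o_k$ by $[m_2,z]$.
We can thus arrange that $o_k=-dm_k$ for some $m_k\in J(k)$.
Each $m_k$ is modified at most once, so the induction produces $\bm$.

Now $\varphi$ and $\psi$ both send $\bm$ to $m$.
They induce maps
\[
\CH(P)\longleftarrow\CH(Q)\longrightarrow\CH(H)
\]
that preserve the product and the bracket.
These maps are quasi-isomorphisms on each $F^k/F^{k+1}$, hence on each $F^k$ by completeness.
They induce the same map on the homology of $F^k/F^{k+1}$.
Passing to homology and adjoining the unit gives a splitting.
\end{proof}

\subsection{Proof of the non-formality of \texorpdfstring{$\cC_3$}{C3}}

Suppose that a splitting exists, and use it to identify $\cH$ with $\widehat\cG$.
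Write $x_w$ for the component of weight $w$ of $x\in\cH$, and let $W^w\subset\cH$ consist of the elements with no component of smaller weight.
In a fixed degree, the filtration $W$ is a reindexing of $F$.
Lemma~\ref{lem:N} and Proposition~\ref{prop:frobenius} therefore give the following facts.
\begin{itemize}
\item The map $N$ is a derivation of both operations with $N^p=N$.
If $x\in W^w$, then $Nx\in W^{w-1}$ and $(Nx)_{w-1}=\partial x_w$.
\item The map $\sigma$ is an involutive automorphism with $\sigma N=-N\sigma$.
If $x\in W^w$, then $\sigma x\in W^w$ and $(\sigma x)_w=(-1)^wx_w$.
\end{itemize}

Let $\cR=\ker N$ and $\cR^w=\cR\cap W^w$.
Then $\cR$ is a Gerstenhaber subalgebra that is stable under $\sigma$.
If $r\in\cR^w$, then $\partial r_w=0$.
Since $\partial\beta=1$, this shows that $\cR=\K\oplus\cR^2$.

\begin{lemma}\label{lem:g}
There is a unit $g$ of degree zero with $Ng=g$ and $g\equiv1+\beta$ modulo $W^2$.
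The eigenspace decomposition of $N$ is
\[
\cH=\bigoplus_{i=0}^{p-1}g^i\cR .
\]
Every $y\in\cG^w\cap\ker\partial$ is equal to $r_w$ for some $r\in\cR^w$ with $\sigma r=(-1)^wr$.
\end{lemma}

\begin{proof}
As $N^p=N$, the operator $N$ is diagonalizable with eigenvalues in $\mathbb F_p$.
The projector onto the eigenvalue $1$ is $1-(N-1)^{p-1}$.
Let $g$ be the image of $\beta^{p-1}$ under this projector.
Modulo $W^1$, we have
\[
g\equiv-\partial^{p-1}\beta^{p-1}=-(p-1)!=1 .
\]
So $g$ is a unit, by completeness.
The equation $Ng=g$ gives $\partial g_1=1$, hence $g_1=\beta$.
Multiplication by $g^i$ maps $\cR$ isomorphically onto the eigenspace of $i$, which proves the decomposition.

Now write $y=\sum_{j<p}(g-1)^jr^{(j)}$ with $r^{(j)}\in\cR$.
The component of lowest weight of a nonzero summand lies in $\beta^j\ker\partial$.
The sum of the subspaces $\beta^j\ker\partial$, for $j<p$, is direct, and multiplication by $\beta^j$ is injective on $\ker\partial$.
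Both facts follow from $\partial^j(\beta^jz)=j!\,z$ for $z\in\ker\partial$.
These lowest components therefore cannot cancel, and every summand lies in $W^w$.
Comparing components of weight $w$ gives $y=(r^{(0)})_w$.
We take $r=\frac12(r^{(0)}+(-1)^w\sigma r^{(0)})$.
\end{proof}

Put
\[
D=g^{-1}[g,-],\qquad \rho'=g^{-2}[g,g].
\]
Since $N$ is a derivation, $\rho'$ lies in $\cR^2$ and $D$ maps $\cR^w$ to $\cR^{w+1}$.
We have $(\rho')_2=\rho$, and $(Dr)_{w+1}=[\beta,r_w]$ for $r\in\cR^w$.
By Lemma~\ref{lem:g}, we can choose elements $\hat v,\hat\rho\in\cR^2$, of degrees $0$ and $1$ and fixed by $\sigma$, with $\hat v_2=v$ and $\hat\rho_2=\rho$.

\begin{lemma}\label{lem:test}
Let $r\in\cR^2$ have degree one, with $r_2=a\rho$.
If $[\hat v,g^ir]=0$ for some $0<i<p$, then $a=0$.
\end{lemma}

\begin{proof}
We have $[\hat v,g]=gD\hat v$.
By the Leibniz rule, the hypothesis becomes
\begin{equation}\label{eq:test}
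[\hat v,r]+i\,(D\hat v)\,r=0 .
\end{equation}
Write $r=a\hat\rho+r'$ with $r'\in\cR^3$.

The element $[\hat v,\hat\rho]$ lies in $W^4$.
Its component of weight $4$ is $[v,\rho]$, which vanishes by Proposition~\ref{prop:central}.
It thus lies in $W^5$.
It is fixed by $\sigma$, which acts on $W^5/W^6$ by $-1$, so it lies in $W^6$.

The component of weight $5$ of~\eqref{eq:test} is therefore
\[
[v,r'_3]+ia\,\tau\rho=0 .
\]
Since $\partial r'_3=0$, Corollary~\ref{cor:spectator} gives $ia=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We keep the assumption that a splitting exists.
The subspaces $\cJ^w=\bigoplus_{i<p}g^i\cR^w$ are ideals for the product, because $g^p\in\cR$.
They satisfy
\begin{equation}\label{eq:ideal}
[\cH,\cJ^w]\subset\cJ^{w+1}.
\end{equation}
Indeed, let $r'\in\cR$ and $r\in\cR^w$.
By the Leibniz rule, $[g^jr',g^ir]$ is $g^{i+j}$ times a linear combination of $\rho'r'r$, $r'Dr$, $(Dr')r$ and $[r',r]$.
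All four lie in $\cR^{w+1}$.

Let $b\in\cH$ be the element that the splitting identifies with $\beta$.
By Lemma~\ref{lem:g} and the equality $\cR=\K\oplus\cR^2$, there is a polynomial $\phi\in\K[z]$ of degree less than $p$ such that
\[
b\equiv\phi(g)\pmod{\cJ^2}.
\]
Comparing the components of weights $0$ and $1$ gives $\phi(1)=0$ and $\phi'(1)=1$.
By~\eqref{eq:ideal},
\[
[b,b]\equiv[\phi(g),\phi(g)]=\bigl(g\,\phi'(g)\bigr)^2\rho'\pmod{\cJ^3}.
\]
Define scalars $a_i$ by
\[
\bigl(z\phi'(z)\bigr)^2=\sum_{i=0}^{p-1}a_iz^i\qquad\text{in }\K[z]/(z^p-1).
\]
Since $g^p-1=(g-1)^p$ lies in $\cR^p$, we obtain
\[
[b,b]=\sum_{i=0}^{p-1}g^ir^{(i)},\qquad r^{(i)}\in\cR^2,\qquad (r^{(i)})_2=a_i\rho .
\]

By Proposition~\ref{prop:central}, $[b,b]$ is central, so $\sum_i[\hat v,g^ir^{(i)}]=0$.
The summands lie in different eigenspaces of $N$, so each of them vanishes.
Lemma~\ref{lem:test} shows that $a_i=0$ for $0<i<p$.
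Evaluating at $z=1$ then gives $a_0=1$.
Thus
\[
\bigl(z\phi'(z)-1\bigr)\bigl(z\phi'(z)+1\bigr)=0\qquad\text{in }\K[z]/(z^p-1).
\]
This ring is local, and the second factor is a unit because its value at $z=1$ is $2$.
Hence $z\phi'(z)=1$ in $\K[z]/(z^p-1)$.
But $z\phi'(z)$ is a polynomial of degree less than $p$ with no constant term.
This contradiction shows that there is no splitting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $\cC_3$ were planar formal over $\K$, then so would be $\cK$.
Proposition~\ref{prop:split} would give a splitting, contrary to Theorem~\ref{thmB}.
\end{proof}

\begin{corollary}\label{cor:rings}
Let $R$ be a commutative ring with a homomorphism to a field of odd characteristic, such as $\mathbb Z[1/M]$ for $M\ge1$, or $\mathbb Z_p$ for $p$ odd.
Then $\cC_3$ is not planar formal over $R$.
\end{corollary}

\begin{proof}
Formality would give a span of quasi-isomorphisms over $R$ whose middle term is cofibrant, and therefore has cofibrant components.
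The two ends consist of bounded below complexes of free $R$-modules.
Extension of scalars to the field thus preserves the two quasi-isomorphisms, contradicting Theorem~\ref{thmA}.
\end{proof}

\begin{remark}\label{rmk:higher}
Section~2 depends only on the parity of $n$, up to a change of degrees.
In dimension $n$, however, the cocycle $\nu$ has degree $n-3$.
The identity $\nu^p=\nu$, and with it the unit $g$, is available only for $n=3$.
\end{remark}

\addsec{Table of notation}

\begin{center}
\begin{tabular}{lll}
\toprule
Notation & Meaning & Section\\
\midrule
$\CH(P)$, $T(P)$ & Hochschild complex, normalized total complex & 1.1\\
$\cK\subset\cB$, $H$ & Kontsevich operad, ambient operad, $H_*\cK$ & 1.2\\
$\cH$, $\cG$, $\widehat\cG$ & target, second page, completed second page & 1.2\\
$\sigma$ & reflection fixing the multiplication & 1.2\\
$\Delta$, $\partial$ & coproduct of $\cG$, its part of weight one & 2.1\\
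$\rho$, $v$, $\tau$ & central class, spectator, $[\beta,v]$ & 2.1\\
$\nu$, $N$ & framing cocycle, framing operator & 3.1\\
$\cR$, $g$ & $\ker N$, unit with $Ng=g$ & 4.2\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
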